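\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\hspace{3mm}}{\qed}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CM}{\mathfrak{H}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
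\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\begin{document}

\title{On absolutely continuous compensators in default risk models with rough observation noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the exit time of an unobserved diffusion has an intensity for a market that sees a function of the diffusion in additive Gaussian noise. The signal need not lie in the Cameron--Martin space of the noise. Suppose first that adding an independent Brownian motion to the noise gives an equivalent law. Then, for every elliptic diffusion, every open set and every It\^o signal, the exit time and the observation are independent under an equivalent measure, and an intensity exists. For analytic models in any dimension and noises with a regular spectrum we then find the Lebesgue decomposition of the compensator, and so a necessary and sufficient condition for an intensity. With fractional noise the answer changes at the Hurst indices $1/4$ and $1/2$. In particular, a Brownian motion with drift seen through a nonconstant analytic sensor has a default intensity if and only if $H<1/4$, or $H<1/2$ and the sensor is affine.\\
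{\bf Key words:} default intensity, absolutely continuous compensators, density hypothesis, nonlinear filtering, Kallianpur--Striebel formula, fractional noise, carr\'e du champ.
\end{abstract}

\section{Introduction}
When interest rates are zero, a zero-coupon bond of maturity $T$ whose issuer defaults at $\tau$ is worth $\P[\tau>T|\cG_t]$ at time $t$. Here $\P$ is the pricing measure and $\cG$ the information of the market. The usual formulas for this price (see Duffie et al.~\cite{dss}) discount at a {\em default intensity}, a process $\lambda$ for which
\[
\chf_{[\tau\le t]}-\int_0^{t\wedge\tau}\lambda_s\,ds
\]
is a $\cG$-martingale. Structural models instead let default occur when a diffusion $X$ describing the firm leaves a solvency region $D$. If $X$ is observed, this time is predictable and has no intensity. Duffie \& Lando \cite{dl} found that the two views can be reconciled when $X$ is observed with noise. We ask how much noise this requires.

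Intensities under incomplete information have been studied by Kusuoka \cite{kus}, \c{C}etin et al.~\cite{cjpy}, Janson et al.~\cite{jmp} and Frey et al.~\cite{frl}, among others. Our starting point is \c{C}etin \cite{cetin}, who proved that an intensity exists when $X$ is a scalar diffusion and the market sees $\int_0^tb(s,X_s)\,ds$ plus an independent Brownian motion. He also raised the question of how far a filtration must be reduced for default to become a surprise. In his model the signal belongs to the Cameron--Martin space of the noise, as it does in the Bayes formula of Mandal \& Mandrekar \cite{mm} for general Gaussian noise. In the opposite direction, Krylov \cite{kry} and Benjamini \& Shamov \cite{bs} proved singularity theorems for the conditional law of a Brownian hitting time given a correlated Brownian motion. The filtering equations for correlated Brownian noise are in Krylov \& Wang \cite{kw}.

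Between these cases lie the observations $Y=h(X)+N$, where the noise $N$ is rougher than Brownian motion. Chong et al.~\cite{cdl} report noise of this kind in high-frequency prices. The signal is now outside the Cameron--Martin space, so the likelihood in the Kallianpur--Striebel formula does not exist. Nor is $Y$ a semimartingale. We know of no earlier result on the existence of an intensity in this range.

We prove two theorems. Section 2 treats an arbitrary Gaussian noise which hides a Brownian motion, in the sense that adding an independent one gives an equivalent law. Fractional Brownian motion has this property exactly when $H<1/4$; see van Zanten \cite{vz}, who extended Cheridito \cite{che}. Theorem \ref{t:univ} shows that such a noise also hides every It\^o process, even conditionally on the default time. Thus Jacod's density hypothesis \cite{jac} holds, an intensity exists, and there is an unnormalised filter. No regularity of $D$ is needed.

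Section 3 gives a necessary and sufficient condition. Let $k(\omega)$ be the ratio of the spectrum of Brownian motion to that of the noise. There are three regimes, separated by the convergence of
\[
\int^\infty k(\omega)^2\,d\omega\qquad\mbox{and}\qquad\int^\infty k(\omega)\,\frac{d\omega}{\omega}.
\]
To each regime we attach a family $\cV$ of functions. It is empty in the first regime. In the second it is generated from the volatility of $h(X)$ by the carr\'e du champ of $X$. In the third it also contains $h$. For analytic data, Theorem \ref{t:main} says that an intensity exists if and only if, on each component of $\partial D$, the members of $\cV$ have zero conormal derivative and their gradients attain their maximal rank. Exits through any other component have a singular compensator. For example, in a stochastic volatility model with $1/4\le H<1/2$ an intensity exists precisely when there is no leverage effect.

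Several ideas are borrowed. The second moment method for randomly shifted Gaussian measures comes from multiplicative chaos; see Kahane \cite{kah} and Shamov \cite{sha}. That volatility can be recovered through fractional noise with $H>1/4$ is due to Chong et al.~\cite{cdl}. The role of quadratic variations as exact observations is discussed by Crisan et al.~\cite{ckx}. The idea of detecting the Bessel behaviour of a path just before a hitting time appears in \cite{bs}. The main new points are a sub-Gaussian estimate for martingales conditioned on an exit time, and the proof that $\cV$ accounts for every obstruction to an intensity.

\section{Existence of an absolutely continuous compensator}
Let $W$ be a $d$-dimensional Brownian motion on a filtered space $(\Omega,\cF,(\cH_t)_{t\ge0},\P)$ satisfying the usual conditions. Let $X$ be a non-exploding $\cH$-adapted solution of
\[
X_t=X_0+\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s ,
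\]
and put $a:=\sigma\sigma^\top$ and $\tau:=\inf\{t\geq 0:X_t\notin D\}$.
\begin{assumption}\label{a:X}
The matrix $\sigma$ is locally Lipschitz and everywhere invertible, $\mu$ is Borel and locally bounded, $D\subset\R^d$ is open, and $X_0\in D$.
\end{assumption}
The market observes the $\R^m$-valued process
\[
Y=S+N,\qquad S_t=\int_0^t\alpha_s\,ds+\int_0^t\beta_s\,dW_s .
\]
The {\em noise} $N$ is a continuous centred Gaussian process with $N_0=0$, independent of $\cH_\infty$. The coefficients $\alpha$ and $\beta$ are $\cH$-progressive, and bounded on $(0,\zeta_n]$ for some stopping times $\zeta_n\uparrow\infty$.

Let $\cF^Y$ be the usual augmentation of the filtration of $Y$, and let $\cG$ be its progressive enlargement with $\tau$. Write $Z_t=\P[\tau>t|\cF^Y_t]$ for the Az\'ema supermartingale, and $C$ for the $\cF^Y$-dual predictable projection of $\chf_{[\tau\le t]}$. By the theorem of Jeulin \& Yor \cite{jy}, the $\cG$-compensator of $\chf_{[\tau\le t]}$ is
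\begin{equation}\label{e:JY}
\Lambda_t=\int_0^{t\wedge\tau}\frac{dC_s}{Z_{s-}} .
\end{equation}
We say that $\tau$ {\em has an intensity} if $\Lambda$ is absolutely continuous.

Denote by $\gamma_T$ the law of $N$ on $[0,T]$ and by $\CM_T$ its Cameron--Martin space, and set $Jw:=\int_0^\cdot w_s\,ds$.
\begin{assumption}\label{a:HS}
For every $T$, $J$ is a bounded operator from $L^2([0,T];\R^m)$ to $\CM_T$, and $K_T:=J^*J$ is Hilbert--Schmidt.
\end{assumption}
\begin{remark}
By the Feldman--H\'ajek theorem \cite{bog}, Assumption \ref{a:HS} holds if and only if $N+B$ and $N$ have equivalent laws on bounded intervals, $B$ being an independent Brownian motion. It is therefore necessary for the conclusion of the next theorem, already for Brownian signals.
\end{remark}

\begin{theorem}\label{t:univ}
Under Assumptions \ref{a:X} and \ref{a:HS} the law of $\tau$ is absolutely continuous on $(0,\infty)$, and for every $T$ the law of $(\tau,Y|_{[0,T]})$ is equivalent to $\mathrm{Law}(\tau)\otimes\gamma_T$.
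\end{theorem}
The proof is given in the Appendix.

\begin{corollary}\label{c:int}
Under Assumptions \ref{a:X} and \ref{a:HS} one has $\P[\tau\in du|\cF^Y_t]=p_t(u)\,du$ on $(0,\infty)$, and $\tau$ has the intensity $\lambda_t=p_t(t)/Z_{t-}$.
\end{corollary}
\begin{proof}
The densities exist by Theorem \ref{t:univ} with $T>t$. By \cite{jac} they have a jointly measurable version that is a c\`adl\`ag martingale in $t$. For $s<t$ and $F\in\cF^Y_s$,
\[
\P[F,\ s<\tau\le t]=\E\Big[\chf_F\int_s^tp_t(u)\,du\Big]=\E\Big[\chf_F\int_s^tp_u(u)\,du\Big].
\]
Hence $dC_u=p_u(u)\,du$, and (\ref{e:JY}) applies.
\end{proof}

The theorem also yields a Bayes formula. The coordinates of $N$ at the rational times of $(0,T]$ are linearly independent, because $\CM_T$ contains the range of $J$. Orthonormalising them gives functionals
\begin{equation}\label{e:xi}
\xi_i(y)=\int_0^Tg_i\cdot dy,\qquad i\ge1,
\end{equation}
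where the $g_i$ are step functions with rational jump times. The $\xi_i$ generate the Borel sets of the space of continuous paths starting at $0$. They are independent standard normals under $\gamma_T$, and $\|v\|^2_{\CM_T}=\sum_i\xi_i(v)^2$ for $v\in\CM_T$.
\begin{corollary}
Under Assumptions \ref{a:X} and \ref{a:HS}, for bounded $\cH_\infty$-measurable $F$ the limit
\[
\Pi_T(F;y):=\lim_{n\to\infty}\E\Big[F\exp\sum_{i\le n}\Big(\xi_i(S)\xi_i(y)-\tfrac12\xi_i(S)^2\Big)\Big]
\]
exists $\gamma_T$-a.s.\ and in $L^1(\gamma_T)$. Moreover $\Pi_T(1;\cdot)>0$ a.s., and
\[
\E[F\,|\,Y_s,\,s\le T]=\frac{\Pi_T(F;Y)}{\Pi_T(1;Y)}.
\]
\end{corollary}
\begin{proof}
The $n$-th term is the $\gamma_T$-density of $\E[F;\,Y\in\cdot\,]$ on $\sigma(\xi_1,\dots,\xi_n)$. Since the law of $Y$ is equivalent to $\gamma_T$, martingale convergence gives all the claims.
\end{proof}
\begin{remark}
When $S\notin\CM_T$ a.s., the joint law of $(S,Y)$ is singular with respect to $\mathrm{Law}(S)\otimes\gamma_T$. The reference measure of classical filtering then does not exist for the whole signal. Theorem \ref{t:univ} says that it still exists for the default time.
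\end{remark}

\section{A necessary and sufficient condition for an intensity}
We keep Assumption \ref{a:X}, drop Assumption \ref{a:HS}, and consider
\begin{equation}\label{e:Y}
Y_t=h(X_t)-h(X_0)+\int_0^tb(s,X_s)\,ds+N_t .
\end{equation}
As before, $S=Y-N$.
\begin{assumption}\label{a:an}
The functions $\sigma$ and $h:\R^d\to\R^m$ are real analytic, and $b$ is Borel and locally bounded. The set $D$ is connected and lies locally on one side of its boundary, which is a real analytic hypersurface.
\end{assumption}
Integrals of smooth test functions against continuous paths are defined by parts, and $\hat g(\omega)=\int e^{i\omega s}g(s)\,ds$. The letter $c$ denotes positive constants that may change from line to line.
\begin{assumption}\label{a:k}
There is a nonincreasing $k:[0,\infty)\to(0,1]$ with $k(2\omega)\ge ck(\omega)$ such that, for every $T$, there is $c_T$ for which all $g\in C_c^\infty((0,T);\R^m)$ satisfy
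\begin{equation}\label{e:k}
\frac1{c_T}\int_\R\frac{|\hat g(\omega)|^2}{k(|\omega|)}\,d\omega\le\Var\Big(\int g\cdot dN\Big)\le c_T\int_\R\frac{|\hat g(\omega)|^2}{k(|\omega|)}\,d\omega .
\end{equation}
\end{assumption}
Put $k_j:=k(2^j)$. We distinguish three regimes:
\begin{itemize}
\item[I.] $\sum_j2^jk_j^2<\infty$;
\item[II.] $\sum_j2^jk_j^2=\infty$ and $\sum_jk_j<\infty$;
\item[III.] $\sum_jk_j=\infty$, which implies $\sum_j2^jk_j^2=\infty$.
\end{itemize}
These are the two integral tests of the Introduction.

Let $\Gamma(f,g):=\nabla f\cdot a\nabla g$. Let $\cA$ be the smallest set of functions which contains all $\Gamma(h^i,h^j)$ and satisfies
\[
f,g\in\cA\quad\Longrightarrow\quad\Gamma(f,g)\in\cA\ \mbox{ and }\ \Gamma(h^i,f)\in\cA\quad(i=1,\dots,m).
\]
It is a countable set of analytic functions. Define
\[
\cV:=\begin{cases}\emptyset&\mbox{in regime I},\\ \cA&\mbox{in regime II},\\ \cA\cup\{h^1,\dots,h^m\}&\mbox{in regime III},\end{cases}
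\]
and $\rk(x):=\dim\operatorname{span}\{\nabla f(x):f\in\cV\}$. On $\partial D$ let $\partial_\nu f:=\nabla f\cdot a\,\mathbf n$ be the conormal derivative, where $\mathbf n$ is the inward unit normal.
\begin{definition}
A connected component $\Delta$ of $\partial D$ is {\em hidden} if $\partial_\nu f=0$ on $\Delta$ for all $f\in\cV$, and $\max_\Delta\rk=\max_{\R^d}\rk$. Otherwise it is {\em visible}. We write $\partial_hD$ and $\partial_vD$ for the unions of the hidden and of the visible components.
\end{definition}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:X}, \ref{a:an} and \ref{a:k} hold.
\begin{enumerate}
\item The absolutely continuous part of $\Lambda$ is the $\cG$-compensator of $\chf_{[\tau\le t,\,X_\tau\in\partial_hD]}$. The singular part is the $\cG$-compensator of $\chf_{[\tau\le t,\,X_\tau\in\partial_vD]}$.
\item The time $\tau$ has an intensity if and only if every component of $\partial D$ is hidden.
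\end{enumerate}
In regime III with $b\equiv0$, the lower bound in (\ref{e:k}) is not needed.
\end{theorem}

\begin{remark}\label{r:fbm}
For fractional Brownian motion the variance in (\ref{e:k}) is a multiple of $\int|\hat g|^2|\omega|^{1-2H}d\omega$. Low frequencies do not matter, because $|\hat g|^2\le T\|g\|_2^2$ and hence $\int_{|\omega|\le1/T}|\hat g|^2\le\pi^{-1}\int|\hat g|^2$. So (\ref{e:k}) holds with $k(\omega)=(1+\omega)^{2H-1}$ when $H\le1/2$, and its upper bound holds with $k\equiv1$ when $H>1/2$. The three regimes are $H<1/4$, $1/4\le H<1/2$ and $H\ge1/2$. The existence of an intensity in \cite{cetin} is the case $d=1$, $h=0$, $k\equiv1$.
\end{remark}

The lower bound in (\ref{e:k}) will be used only through the following consequence of the Cauchy--Schwarz inequality. If $w\in L^1([0,T];\R^m)$ and $\int k|\hat w|^2<\infty$, then $Jw\in\CM_T$ and
\begin{equation}\label{e:CM}
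\|Jw\|_{\CM_T}^2=\sup_{g\neq0}\frac{(\int g\cdot w\,ds)^2}{\Var(\int g\cdot dN)}\le c\int_\R k(|\omega|)\,|\hat w(\omega)|^2\,d\omega .
\end{equation}
In particular $Jw\in\CM_T$ for every $w\in L^2$.

Call an $\cF^Y$-predictable set $A\subset(0,\infty)\times\Omega$ {\em negligible} if its time sections are a.s.\ Lebesgue null. We write $[\tau\in A]$ for the event that $\tau$ is finite and belongs to the section of $A$. The theorem rests on three propositions. They concern regimes II and III, under the hypotheses of the theorem, and are proved in the Appendix.

\begin{proposition}\label{p:obs}
For every $f\in\cA$ the process $f(X)$ is $\cF^Y$-adapted.
\end{proposition}
\begin{proposition}\label{p:vis}
For every $f\in\cV$ there is a negligible set $A$ such that $\tau\in A$ a.s.\ on $[\tau<\infty,\ \partial_\nu f(X_\tau)\ne0]$.
\end{proposition}
\begin{proposition}\label{p:hid}
Let $\partial_0D$ be the set of $z\in\partial D$ having a neighbourhood $O$ in $\R^d$ such that $\rk$ is constant on $O$ and $\partial_\nu f=0$ on $O\cap\partial D$ for all $f\in\cV$. Then $\P[\tau\in A,\ X_\tau\in\partial_0D]=0$ for every negligible set $A$.
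\end{proposition}

\noindent{\sc Proof of Theorem \ref{t:main}.}\hspace{3mm}
In regime I the right side of (\ref{e:CM}) is the quadratic form, on $L^2[0,T]$, of convolution with a square integrable function. That operator is Hilbert--Schmidt and dominates $K_T\ge0$. So Assumption \ref{a:HS} holds, and Corollary \ref{c:int} gives the result.

Consider regimes II and III. We use two classical properties of elliptic diffusions. The process $X$ spends zero time in Lebesgue null sets, and its exit law from a smooth domain is absolutely continuous with respect to surface measure. Both are local, and reduce to smooth coefficients by Girsanov's theorem. In particular, $X_\tau$ a.s.\ avoids the zero set of any analytic function on a component $\Delta$ that does not vanish identically.

Let $p:=\max\rk$. Suppose $\Delta$ is hidden. Then the Gram determinant of the gradients of some $p$ members of $\cV$ does not vanish identically on $\Delta$ (it equals $1$ if $p=0$). The points of $\Delta$ where it is nonzero belong to $\partial_0D$. Proposition \ref{p:hid} therefore gives
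\begin{equation}\label{e:hid}
\P[\tau\in A,\ X_\tau\in\partial_hD]=0\quad\mbox{for every negligible }A.
\end{equation}
Suppose $\Delta$ is visible. Either some $\partial_\nu f$ with $f\in\cV$ does not vanish identically on $\Delta$, and Proposition \ref{p:vis} applies, or $\rk<p$ on all of $\Delta$. In the latter case consider the set $[\rk(X)<p]$. It is predictable by Proposition \ref{p:obs}, since $\rk$ is the rank of the matrix $(\Gamma(f,g))_{f,g\in\cV}$, whose entries are in $\cA$. It is negligible since $\{\rk<p\}$ is Lebesgue null by analyticity. Taking a countable union, we obtain a negligible $A_1$ such that $\tau\in A_1$ a.s.\ on $[\tau<\infty,\ X_\tau\in\partial_vD]$.

By the differentiation theorems of Lebesgue and de la Vall\'ee Poussin, the predictable set
\[
A_0:=\Big[\limsup_n\,n\big(C_t-C_{(t-1/n)^+}\big)=\infty\Big]
\]
is negligible and carries the singular part of $dC$. Put $A:=A_0\cup A_1$. By (\ref{e:JY}) the singular part of $\Lambda$ is $\int\chf_A\,d\Lambda$, which is the compensator of $\chf_{[\tau\le t,\,\tau\in A]}$. By (\ref{e:hid}), $[\tau\in A]=[\tau<\infty,\ X_\tau\in\partial_vD]$ a.s. This proves Part 1. Part 2 follows, because $D$ is connected and so, by the support theorem, $X$ exits through each component with positive probability.
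\qed

\begin{corollary}
Let $d=m=1$, $\sigma\equiv1$, $D=(0,\infty)$ and $b\equiv0$. Let $h$ be analytic and nonconstant, and let $N$ be a fractional Brownian motion with $H\in(0,1)$. Then $\tau$ has an intensity if and only if $H<1/4$, or $H<1/2$ and $h$ is affine. In all other cases $\Lambda$ is purely singular.
\end{corollary}
\begin{proof}
In dimension one the boundary point is hidden exactly when all members of $\cV$ are constant. The members of $\cA$ are all constant if and only if $(h')^2$ is, that is, if and only if $h$ is affine. Now use Remark \ref{r:fbm}.
\end{proof}

\begin{example}
In the setting of the corollary let $X$ be the logarithm of the firm value, and let $1/4\le H<1/2$. If the noise is added to $X$, default has an intensity. If it is added to $e^X$, then $X$ is $\cF^Y$-adapted by Proposition \ref{p:obs}, and default is predictable. Default is also predictable for $h(x)=x^2$, although every $f\in\cA$ is then even and has $f'(0)=0$. So the rank condition cannot be omitted.
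\end{example}
\begin{example}
Let $D=\{x_1>0\}\subset\R^2$, $h(x)=x_1$, $b\equiv0$, $|\varrho|<1$ and, up to drifts,
\[
dX^1_t=\exp(X^2_t)\,dW^1_t,\qquad dX^2_t=\varrho\,dW^1_t+\sqrt{1-\varrho^2}\,dW^2_t .
\]
The members of $\cA$ depend only on $x_2$ and include $e^{2x_2}$. They satisfy $\partial_\nu f=\varrho\,e^{x_2}f'(x_2)$. With fractional noise, an intensity therefore always exists for $H<1/4$ and never for $H\ge1/2$. For $1/4\le H<1/2$ it exists if and only if $\varrho=0$.
\end{example}

\subsection{Extensions}
The proof of Theorem \ref{t:univ} uses the diffusion only to obtain the estimate (\ref{e:R}) below. The theorem and its corollaries thus hold for any strictly positive $\cH$-stopping time that satisfies (\ref{e:R}) for every $T$, with no Markov structure. One simply stops $S$ at $\zeta_n$ in place of Step 3.

Propositions \ref{p:obs}--\ref{p:hid} use only the smoothness of $\sigma$, $h$ and $\partial D$. Analyticity is what makes the alternatives exhaustive, and we do not claim a complete criterion without it. The independence of the noise is also essential: Chong et al.~\cite{cdm} show that correlation destroys the equivalence of laws even for a Brownian signal.

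\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{t:univ}}
Fix $T$. In Steps 1 and 2 we suppose that $\alpha$ is bounded, that $|\beta|\le\kappa$, and that $\tau$ is any $\cH$-stopping time for which there are constants $c,q$ with
\begin{equation}\label{e:R}
\P[s+\delta<\tau\le s+\delta+\varepsilon\,|\,\cH_s]\le c\,\delta^{-q}\varepsilon
\end{equation}
whenever $s\ge0$, $\delta,\varepsilon>0$ and $s+\delta+\varepsilon\le T$. In particular $\tau$ has a density $\varphi$ on $(0,T]$. Put $M:=\int_0^\cdot\beta\,dW$.

\medskip\noindent{\sl STEP 1.} We show that, for $\mathrm{Law}(\tau)$-a.e.\ $t\in(0,T]$, there is $c(t)<\infty$ such that
\begin{equation}\label{e:subg}
\E\Big[\exp\int_0^Tg\cdot dM\,\Big|\,\tau=t\Big]\le c(t)\exp\Big(\frac12\int_0^T|g|^2\chi_t\,ds\Big)
\end{equation}
for all step functions $g$ with rational jump times. Here $\chi_t(s):=c'(1+|t-s|^{-1/3})$, and $c'$ depends only on $\kappa$.

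First, every predictable $G\ge0$ satisfies
\begin{equation}\label{e:dom}
\E[G_{\tau-\delta};\ \delta<\tau\le T]\le c\,\delta^{-q}\,\E\int_0^{T-\delta}G_s\,ds,\qquad 0<\delta<T.
\end{equation}
Indeed, both sides define measures on the predictable $\sigma$-algebra, and (\ref{e:R}) is the required inequality on the semiring of predictable rectangles.

Let $\delta_j:=2^{-j-1}$. Split $(0,T]\setminus\{t\}$ into the intervals
\[
I_*(t)=(t,T],\quad I_0(t)=(0,t-\delta_0],\quad I_j(t)=(t-2\delta_j,t-\delta_j]\cap(0,T]\quad(j\ge1),
\]
some of which may be empty. For $j=*,0,1,\dots$ set
\[
\cE_j^g(t):=\exp\Big(\int_{I_j(t)}g\cdot dM-\frac{\kappa^2}2\int_{I_j(t)}|g|^2ds\Big).
\]
Then $\E\,\cE_j^g(t)\le1$ for fixed $t$. For $j\ge0$ the process $s\mapsto\cE^g_j(s+\delta_j)$ is continuous and adapted. Apply (\ref{e:dom}) to its product with an arbitrary nonnegative Borel function of $s$. This gives, for a.e.\ $t$,
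\[
\E[\cE^g_j(t)\,|\,\tau=t]\le c_j(t):=\max\{1,\ c\,\delta_j^{-q}/\varphi(t)\},
\]
the case $t\le\delta_j$ being trivial. Optional stopping at $\tau$ gives $\E[\cE^g_*(t)|\tau=t]\le1$.

Choose $p_*=2$ and $p_j=p_02^{j/3}$, with $p_0$ such that $\sum_{j\ge0}1/p_j=1/2$. H\"older's inequality and Fatou's lemma yield
\[
\E\Big[\prod_{j=*,0,1,\dots}\cE_j^{p_jg}(t)^{1/p_j}\,\Big|\,\tau=t\Big]\le\prod_{j\ge0}c_j(t)^{1/p_j}=:c(t).
\]
This is finite because $\log c_j(t)$ grows at most linearly in $j$. The product on the left equals
\[
\exp\Big(\int_0^T g\cdot dM-\frac{\kappa^2}2\sum_jp_j\int_{I_j(t)}|g|^2ds\Big),
\]
and $\kappa^2p_j\le\chi_t$ on $I_j(t)$ for a suitable $c'$. This proves (\ref{e:subg}), off a single null set of $t$, for the countably many $g$ with rational values. Fatou's lemma extends it to real values.

\medskip\noindent{\sl STEP 2.} By the Cauchy--Schwarz inequality, $\int_0^T\chi_t(s)\chi_t(r)\,dt$ is bounded in $(s,r)$. The kernel of $K_T$ is square integrable, so
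\[
\iint|K_T(s,r)|^2\chi_t(s)\chi_t(r)\,ds\,dr<\infty\quad\mbox{for a.e.\ }t.
\]
By (\ref{e:subg}) and Lemma \ref{l:shift}, the law of $M+N$ given $\tau=t$ is absolutely continuous with respect to $\gamma_T$ for a.e.\ $t$.

Let $A$ be a $dt\otimes\gamma_T$-null set, with sections $A_t$. We have shown that $\gamma_T(A_\tau-M)=0$ a.s.\ on $[0<\tau\le T]$. As $S-M=J\alpha\in\CM_T$, the Cameron--Martin theorem gives $\gamma_T(A_\tau-S)=0$ there too. Hence
\begin{equation}\label{e:ac}
\P[(\tau,Y|_{[0,T]})\in\cdot\,,\ 0<\tau\le T]\ll dt\otimes\gamma_T,\qquad\P[Y|_{[0,T]}\in\cdot\,]\ll\gamma_T .
\end{equation}
The second statement follows in the same way, without conditioning and with a constant weight in Lemma \ref{l:shift}.

\medskip\noindent{\sl STEP 3.} We now prove (\ref{e:ac}) under the assumptions of the theorem. Let $B_n$ be the open ball of radius $n$. We may suppose that $\zeta_n$ does not exceed the exit time of $X$ from $B_n$. Let $\sigma_n$ be $\sigma$ composed with the projection onto $\overline B_n$. It is bounded, Lipschitz and uniformly invertible. Let $X^n$ equal $X$ until $\zeta_n$ and solve $dX^n=\sigma_n(X^n)\,dW$ afterwards. Let $\tau_n$ be its exit time from $U:=D\cap B_n$.

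A Girsanov transformation with bounded kernel gives a measure $\Q_n\sim\P$ under which $X^n$ is, on $[0,T]$, the $\cH$-Markov diffusion with generator $\frac12\operatorname{div}(\sigma_n\sigma_n^\top\nabla)$. The law and the independence of $N$ are unchanged, and the stopped signal $S^{\zeta_n}$ has bounded coefficients.

The transition densities of this diffusion are symmetric, and at most $ct^{-d/2}$ by Nash's estimate; see \cite{str}. Its semigroup $(P^U_t)$ killed outside $U$ is thus a self-adjoint contraction semigroup on $L^2(U)$, and the killed densities satisfy $\|p^U_t(x,\cdot)\|_2\le ct^{-d/4}$. For $t\ge\delta$, the probability of staying in $U$ until $t$, starting from $x\in U$, is
\[
\big\langle p^U_{\delta/2}(x,\cdot),\,P^U_{t-\delta/2}\chf_U\big\rangle .
\]
The spectral theorem gives $\|\frac d{dt}P^U_t\|\le1/t$, and $U$ is bounded. So the derivative of this probability is at most $c\,\delta^{-1-d/4}$ in absolute value. By the Markov property, $\tau_n$ satisfies (\ref{e:R}) under $\Q_n$ with $q=1+d/4$.

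Thus (\ref{e:ac}) holds for $(\tau_n,S^{\zeta_n}+N)$ under $\Q_n$, and hence under $\P$. On $[\zeta_n>T]$ this pair agrees with $(\tau,Y)$ up to time $T$. Letting $n\to\infty$ proves (\ref{e:ac}).

\medskip\noindent{\sl STEP 4.} We have $\tau>0$, since $X_0\in D$. Apply (\ref{e:ac}) with every horizon $T'\ge T$ and restrict the paths to $[0,T]$. It follows that $\tau$ has a density on $(0,\infty)$, and that the law $\nu_t$ of $Y|_{[0,T]}$ given $\tau=t$ satisfies $\nu_t\ll\gamma_T$ for a.e.\ $t<\infty$. If $\P[\tau=\infty]>0$, the second part of (\ref{e:ac}) gives the same for $t=\infty$.

Each $\nu_t$ is a mixture of translates of $\gamma_T$, so its null sets are preserved by translations in $\CM_T$. The set where $d\nu_t/d\gamma_T$ vanishes is therefore invariant under these translations, up to $\gamma_T$-null sets. By the Gaussian zero--one law \cite{bog} such a set has measure $0$ or $1$, and $1$ is impossible. Hence $\nu_t\sim\gamma_T$.
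\qed

\subsection{Proofs of Propositions \ref{p:obs}, \ref{p:vis} and \ref{p:hid}}
Let $\psi$ be the derivative of a nonnegative function in $C_c^\infty(\frac12,1)$, normalised by $\int\psi^2=1$. Then
\[
\int\psi=0,\qquad c_\psi:=\sqrt{2/\pi}\int\psi(s)s^{-1/2}\,ds>0 .
\]

\noindent{\sc Proof of Proposition \ref{p:obs}.}\hspace{3mm}
Let $U$ be a scalar $\cH$-It\^o process with locally bounded coefficients, and let $N'$ be a linear combination of the components of $N$. Fix $t>0$. For $j\geq0$ and $0\le l<\lfloor2^jt\rfloor$ put
\[
\psi_{jl}(s)=2^{j/2}\psi(2^js-l),\qquad U_{jl}=\int\psi_{jl}\,dU,\qquad N_{jl}=\int\psi_{jl}\,dN'.
\]
Let $d_n:=\sum_{j\le n}2^jk_j^2$, which tends to infinity. We claim that
\begin{equation}\label{e:qv}
\frac1{d_n}\sum_{j\le n}k_j^2\sum_l\Big((U_{jl}+N_{jl})^2-\E N_{jl}^2\Big)\longrightarrow[U,U]_t\quad\mbox{in probability.}
\end{equation}
By stopping we may take the coefficients of $U$ bounded.

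The drift contributes $O(2^{-j/2})$ to $U_{jl}$. Let $M_{jl}$ be the contribution of the martingale part. The variables $M_{jl}^2-\int\psi_{jl}^2\,d[U,U]$ are martingale differences in $l$, with bounded second moments. Moreover $2^{-j}\sum_l\psi_{jl}^2$ tends to $1$ weak-$*$ in $L^\infty(0,t)$. Therefore $2^{-j}\sum_lU_{jl}^2\to[U,U]_t$ in $L^1$, and the terms $U_{jl}^2$ produce the limit in (\ref{e:qv}).

By Lemma \ref{l:orth}, the covariance matrix of the Gaussian variables $\eta_{jl}:=k_j^{1/2}N_{jl}$ has bounded operator norm. These variables are independent of $U$. Hence
\begin{gather*}
\Var\sum_{j\le n,\,l}k_j\eta_{jl}^2\le c\sum_{j\le n,\,l}k_j^2\le c\,d_n,\\
\E\Big(\sum_{j\le n,\,l}k_j^{3/2}U_{jl}\eta_{jl}\Big)^2\le c\sum_{j\le n,\,l}k_j^3\,\E U_{jl}^2\le c\,d_n .
\end{gather*}
The remaining terms in (\ref{e:qv}) are thus $O(d_n^{-1/2})$ in $L^2$, which proves the claim.

So $[U,U]$ is $\cF^Y$-adapted whenever $U+N'$ is. Apply this to $Y^i\pm Y^j$, polarise, and differentiate from the left in $t$. We find that $\Gamma(h^i,h^j)(X)$ is adapted; time $0$ is covered by right continuity. If $f(X)$ and $g(X)$ are adapted, apply the same argument to $Y^i\pm f(X)$ and to $f(X)\pm g(X)$. It shows that $\Gamma(h^i,f)(X)$ and $\Gamma(f,g)(X)$ are adapted. The proposition follows by induction.
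\qed

The other two proofs use a common description of $X$ just before default. Near any boundary point, the signed distance $\rho$ to $\partial D$ in the Riemannian metric $a^{-1}$ is smooth, is positive exactly in $D$, and satisfies
\[
\Gamma(\rho,\rho)=1 .
\]
On $\partial D$ one has $\Gamma(f,\rho)=\partial_\nu f/(\mathbf n\cdot a\mathbf n)^{1/2}$. Let $O$ be a bounded open set such that $\rho$ has these properties near $\overline O$. For rationals $0<r<T$ put
\[
\zeta:=T\wedge\inf\{s\ge r:X_s\notin O\},\qquad E:=[r<\tau<\zeta].
\]
The event $[\tau<\infty,\ X_\tau\in O]$ is the union of these countably many events $E$, and countably many sets $O$ will suffice. So we may work on one event $E$. We also condition on the path of $X$ up to $r$. Then $X_r=x\in O\cap D$ and $S|_{[0,r]}$ are deterministic, while the law of $N$ is unaffected.

Let $\cL$ be the generator of $X$, and let $e_s:=(\sigma^\top\nabla\rho)(X_{s\wedge\zeta})$, a unit vector. Take the Girsanov measure $\Q\sim\P$ under which
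\[
W^{\Q}_s:=W_s-W_r+\int_r^{s\wedge\zeta}e_v\,\cL\rho(X_v)\,dv,\qquad s\ge r,
\]
is a Brownian motion. Then $R:=\rho(x)+\int_r^\cdot e\cdot dW^{\Q}$ is a scalar $\Q$-Brownian motion, equal to $\rho(X)$ on $[r,\zeta]$. If $\theta$ is its first zero, then $E=[\theta<\zeta]$, and $\tau=\theta$ on $E$.

Let $\Q^t:=\Q[\,\cdot\,|\theta=t]$ and $\ell(t,y):=y(2\pi t^3)^{-1/2}e^{-y^2/2t}$. For paths up to a time $s<t$, the density of $\Q^t$ with respect to $\Q$ is $\chf_{[\theta>s]}\,\ell(t-s,R_s)/\ell(t-r,\rho(x))$. By Girsanov's theorem,
\[
\widetilde W:=W^{\Q}-\int_r^\cdot e_su_s\,ds,\qquad u_s:=\frac1{R_s}-\frac{R_s}{\theta-s},
\]
is a $\Q^t$-Brownian motion on $[r,t)$. This is Jeulin's enlargement formula \cite{jeu}. Consequently, for smooth $f$,
\begin{equation}\label{e:dec}
df(X_s)=(\sigma^\top\nabla f)(X_s)\cdot d\widetilde W_s+\big\{\Gamma(f,\rho)(X_s)\,u_s+O(1)\big\}\,ds\quad\mbox{on }[r,\zeta\wedge t),
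\end{equation}
where $O(1)$ is a bounded adapted process.

By Williams' time reversal theorem (\cite{RY}, Corollary VII.4.6), under $\Q$ we can write $R_{\theta-s}=\bar R_s$ for $s\le\theta-r$, where $\bar R$ is a three-dimensional Bessel process started at $0$. Thus $u_{\theta-s}=\bar u_s:=1/\bar R_s-\bar R_s/s$. The moments of $\bar R_s$ give
\begin{equation}\label{e:mom}
\E\,\bar u_s=-\sqrt{\frac2{\pi s}},\qquad\E\,\bar u_s^2=\frac2s,\qquad\E(\bar R_s\bar u_s)^2=10 .
\end{equation}

\medskip\noindent{\sc Proof of Proposition \ref{p:vis}.}\hspace{3mm}
If $f\in\cA$, take $U=f(X)$ and $w_j=1$. If $f=h^i$ in regime III, take $U=Y^i$ and $w_j=k_j$. In both cases $U$ is $\cF^Y$-adapted, the weights $w_j\le1$ are nonincreasing, and $m_n:=\sum_{j\le n}w_j\to\infty$. Define the predictable processes
\[
\Psi_n(t):=\frac1{m_n}\sum_{j\le n,\ 2^{-j}<t}w_j\int2^{j/2}\psi(2^j(t-s))\,dU_s .
\]
The test functions in this sum have disjoint supports.

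Fix $t>0$. By Lemma \ref{l:orth}, the contribution of the noise, if there is any, has variance $O(1/m_n)$. After stopping, so has the contribution of the martingale part, while that of the drift is $O(1/m_n)$. Hence $\Psi_n(t)\to0$ in probability.

On the other hand, we claim that
\begin{equation}\label{e:det}
\Psi_n(\tau)\longrightarrow-c_\psi\,\Gamma(f,\rho)(X_\tau)\quad\mbox{in probability on }[\tau<\infty].
\end{equation}
It suffices to check this on $E$, under $\Q^t$ for a.e.\ $t<T$. The finitely many terms with $2^{-j}\geq t-r$ do not affect the limit. The noise is independent of $\theta$, so its contribution vanishes as above. So do the contributions of the $\widetilde W$-integral and of the bounded drifts in (\ref{e:dec}). What remains is the $w$-weighted average of
\[
\int2^{j/2}\psi(2^js)\,\Gamma(f,\rho)(X_{\theta-s})\,\bar u_s\,ds .
\]
By scaling, the sequences $\int2^{j/2}\psi(2^js)\bar u_s\,ds$ and $\int2^{j/2}|\psi(2^js)\bar u_s|\,ds$ are stationary and integrable. By Birkhoff's theorem and Blumenthal's zero--one law, their Ces\`aro means converge a.s.\ to their expectations. The first expectation is $-c_\psi$, by (\ref{e:mom}). Summation by parts gives the same limits for the $w$-weighted means. Since $\Gamma(f,\rho)(X)$ is continuous at $\theta$, (\ref{e:det}) follows.

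Choose a subsequence along which $\Psi_n\to0$ holds $dt\otimes\P$-a.e.\ and (\ref{e:det}) holds a.s. Let $A$ be the set where $\limsup|\Psi_n|>0$ along this subsequence. It has the required properties.
\qed

\noindent{\sc Proof of Proposition \ref{p:hid}.}\hspace{3mm}
We will show that, given default at $t$, the observation up to $t$ is absolutely continuous with respect to a law that does not depend on $t$.

\medskip\noindent{\sl STEP 1.} Up to an evanescent set, $A=[(t,Y)\in\hat A]$, where $\hat A$ is predictable for the canonical filtration of path space. Replace $\hat A$ by the set of those $(t,y)\in\hat A$ for which $\{s\le t:(s,y)\in\hat A\}$ is Lebesgue null. As $A$ is negligible, this changes it only by an evanescent set. Now $\{t:(t,y)\in\hat A\}$ is null for {\em every} path $y$, and whether $y$ belongs to the section $\hat A_t$ depends only on $y|_{[0,t]}$. By Fubini's theorem, every probability measure $\nu$ on paths satisfies
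\begin{equation}\label{e:fub}
\nu(\hat A_t)=0\quad\mbox{for a.e.\ }t .
\end{equation}

\noindent{\sl STEP 2.} Let $z\in\partial_0D$ and $p=\rk(z)$. Choose $F=(f_1,\dots,f_p)\in\cV^p$ with independent gradients at $z$, and complete it to a coordinate system in a small box around $z$. (If $p=0$, then $F$ is absent from what follows.) Since $\rk=p$ in the box, every member of $\cV$ is a smooth function of $F$ there. Take $O\ni z$ small, with closure in the box. The function $\Gamma(F,\rho)$ vanishes on $\partial D$ near $z$, so
\begin{equation}\label{e:tan}
|\Gamma(F,\rho)|\le c|\rho|\quad\mbox{on }O .
\end{equation}
All the entries of the matrix
\[
\begin{pmatrix}\Gamma(F,F)&\Gamma(F,h)\\ \Gamma(h,F)&\Gamma(h,h)\end{pmatrix}
\]
belong to $\cA$. Hence on $\overline O$ it equals $\Xi(F)$ for a smooth nonnegative definite matrix function $\Xi$. After multiplication by a cutoff, $\Xi$ is defined on $\R^p$ and has compact support. Its square root is Lipschitz (\cite{SV}, Theorem 5.2.3). So the driftless diffusion $(V,M')$ in $\R^{p+m}$ with covariance matrix $\Xi(V)$, started at $(F(x),0)$ at time $r$, is unique in law.

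In regime II put $M:=M'$. In regime III we have $h=\tilde h(F)$ on $\overline O$ for a smooth $\tilde h$ on $\R^p$, and we put $M:=\tilde h(V)-h(x)$. Set $M=0$ on $[0,r]$. Let $\nu$ be the law of $S_{\cdot\wedge r}+M+N$, with $N$ independent of $M$. This law does not depend on $t$.

\medskip\noindent{\sl STEP 3.} Fix $t\in(r,T)$ and work under $\Q^t$. The $p\times d$ matrix $(\nabla F)\sigma$ has a bounded right inverse on $O$. So, by (\ref{e:dec}) and (\ref{e:tan}), the drift of $F(X)$ on $[r,\zeta\wedge t)$ can be written as $(\nabla F)\sigma(X_s)\,\vartheta_s$, where $\vartheta$ is adapted and
\[
|\vartheta_s|\le c\,(1+R_s|u_s|).
\]
By the last identity in (\ref{e:mom}), $\int_r^{\zeta\wedge t}|\vartheta_s|^2ds<\infty$ $\Q^t$-a.s.\ for a.e.\ $t$. Put
\[
t_n:=\zeta\wedge t\wedge\inf\Big\{s:\int_r^s|\vartheta_v|^2dv\ge n\Big\}.
\]
On $E$ we have $t_n=t$ for all large $n$. Let $\Q^{t,n}\sim\Q^t$ be the Girsanov measure under which $\widehat W:=\widetilde W+\int_r^{\cdot\wedge t_n}\vartheta_s\,ds$ is a Brownian motion. Under $\Q^{t,n}$ the pair
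\[
\Big(F(X),\ \int_r^\cdot(\nabla h)\sigma(X_s)\,d\widehat W_s\Big)
\]
solves the martingale problem of $(V,M')$ until $t_n$. Continue it after $t_n$, on an extension of the probability space and independently of $N$, as a solution of the same problem. By uniqueness this realises $(V,M')$, and hence $M$, with the law of Step 2. On $[0,t_n]$ we then have
\begin{equation}\label{e:rep}
Y=S_{\cdot\wedge r}+M+Jw+N ,
\end{equation}
where $w$ vanishes outside $(r,t_n)$. On that interval it is given by
\[
w_s=\begin{cases}\Gamma(h,\rho)(X_s)\,u_s-(\nabla h)\sigma(X_s)\,\vartheta_s+O(1)&\mbox{in regime II},\\ b(s,X_s)&\mbox{in regime III}.\end{cases}
\]

\noindent{\sl STEP 4.} We check that $Jw\in\CM_T$ a.s., for a.e.\ $t$. In regime III this follows from (\ref{e:CM}). It is trivial if $b\equiv0$, which accounts for the last sentence of Theorem \ref{t:main}.

In regime II the last two terms of $w$ are in $L^2$. Call the first term $w^0$. It satisfies $|w^0_{\theta-s}|\le c|\bar u_s|$. Split it at distance $2^{-j}$ from $\theta$. Bounding the Fourier transform of the near part by its $L^1$ norm, and using Plancherel's theorem for the far part, we get
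\[
\int_{|\omega|\le2^j}|\widehat{w^0}(\omega)|^2d\omega\le c\,L_j,\qquad L_j:=2^j\Big(\int_0^{2^{-j}}|\bar u_s|\,ds\Big)^2+\int_{2^{-j}\wedge T}^T\bar u_s^2\,ds .
\]
By (\ref{e:mom}) and Minkowski's inequality, $\E L_j\le c(1+j)$. Put $k_{-1}:=1$. Since $k_j\downarrow0$, we have $k(|\omega|)\le\sum_{j\ge0}(k_{j-1}-k_j)\chf_{[|\omega|\le2^j]}$. Therefore
\[
\int_\R k(|\omega|)\,|\widehat{w^0}(\omega)|^2d\omega\le c\sum_{j\ge0}(k_{j-1}-k_j)L_j .
\]
The right side has $\Q$-expectation at most $c\sum_{j\ge-1}k_j<\infty$. It is thus finite $\Q^t$-a.s.\ for a.e.\ $t$, and (\ref{e:CM}) applies.

\medskip\noindent{\sl STEP 5.} By (\ref{e:fub}), for a.e.\ $t$ we have $\gamma_T(\hat A_t-S_{\cdot\wedge r}-M)=0$ $\Q^{t,n}$-a.s. By Step 4 and the Cameron--Martin theorem, the same holds with $M+Jw$ in place of $M$. As $N$ is independent of $(M,w)$, (\ref{e:rep}) gives
\[
\Q^{t,n}[Y\in\hat A_t,\ t_n=t]=0 .
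\]
The same event is $\Q^t$-null. Let $n\to\infty$ and integrate in $t$ against the density of $\theta$. This gives $\Q[\tau\in A,\ E]=0$, and hence $\P[\tau\in A,\ E]=0$. Countably many of the sets $O$ cover $\partial_0D$, which completes the proof.
\qed

\subsection{Two Gaussian lemmas}
\begin{lemma}\label{l:shift}
Let Assumption \ref{a:HS} hold, and let $\chi\in L^1[0,T]$ be positive with
\[
\iint|K_T(s,r)|^2\chi(s)\chi(r)\,ds\,dr<\infty .
\]
Let $M$ be a continuous process with $M_0=0$, independent of $N$. Suppose that, for some $c_0<\infty$,
\[
\E\exp\int_0^Tg\cdot dM\le c_0\exp\Big(\frac12\int_0^T|g|^2\chi\,ds\Big)
\]
for all step functions $g$ with rational jump times. Then the law of $M+N$ is absolutely continuous with respect to $\gamma_T$.
\end{lemma}
\begin{proof}
With $g_i$ as in (\ref{e:xi}), we have $\sum_i\langle g_i,w\rangle^2=\langle w,K_Tw\rangle$ for $w\in L^2$. Take $w=\chi^{1/2}\phi$ with $\phi$ bounded. It follows that $\phi\mapsto(\langle\chi^{1/2}g_i,\phi\rangle)_i$ extends to a bounded operator $\Phi:L^2\to\ell^2$, and that $\Phi^*\Phi$ has the square integrable kernel $\chi(s)^{1/2}K_T(s,r)\chi(r)^{1/2}$. So $\Phi\Phi^*$, which is the matrix $G_{ij}=\int g_i\cdot g_j\,\chi\,ds$, is Hilbert--Schmidt too. Choose $n_0$ with $\sum_{i,j>n_0}G_{ij}^2\le1/4$.

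For $n>n_0$ let $x=(\xi_i(M))_{n_0<i\le n}$, and let $G_n$ be the corresponding block of $G$. Let $x'$ be an independent copy of $x$, and $z$ an independent standard normal vector. The hypothesis says that $\E e^{v\cdot x}\le c_0e^{v\cdot G_nv/2}$ for all $v$. The density of $x+z$ with respect to the law of $z$ has second moment $\E e^{x\cdot x'}$, and
\begin{align*}
\E e^{x\cdot x'}&\le c_0\,\E e^{x\cdot G_nx/2}=c_0\,\E e^{x\cdot G_n^{1/2}z}\\
&\le c_0^2\,\E e^{z\cdot G_n^2z/2}=c_0^2\det(I-G_n^2)^{-1/2}\le c_0^2\,e^{1/4}.
\end{align*}
These densities thus form an $L^2$-bounded martingale. Hence the law of $(\xi_i(M+N))_{i>n_0}$ is absolutely continuous with respect to the standard Gaussian product measure. Given $M$ and these coordinates, the first $n_0$ coordinates are Gaussian with identity covariance. So the law of the whole sequence is absolutely continuous as well.
\end{proof}

\begin{lemma}\label{l:orth}
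Let $k$ be as in Assumption \ref{a:k}, and assume only the upper bound in (\ref{e:k}). Let $N'$ be a linear combination of the components of $N$. For $j\ge0$, let $(\psi_{jl})_l$ be translates of $2^{j/2}\psi(\pm2^j\,\cdot)$ with disjoint supports in $(0,T)$. Then, for all finitely supported $(x_{jl})$,
\[
\Var\Big(\sum_{j,l}x_{jl}\,k_j^{1/2}\int\psi_{jl}\,dN'\Big)\le c\sum_{j,l}x_{jl}^2 ,
\]
where $c$ does not depend on the translates.
\end{lemma}
\begin{proof}
Put $\phi_j=\sum_lx_{jl}\psi_{jl}$ and $y_j=(\sum_lx_{jl}^2)^{1/2}$. Since the supports are disjoint, $\|\phi_j^{(q)}\|_2\le c_q2^{qj}y_j$ for all $q\ge0$. Since $\int\psi=0$, this also holds for $q=-1$, that is, for the compactly supported primitive.

Let $\Delta_0=\{|\omega|<2\}$ and $\Delta_i=\{2^i\le|\omega|<2^{i+1}\}$ for $i\ge1$. As $k$ is nonincreasing and $k(2\omega)\ge ck(\omega)$, there is an integer $q_0$ such that $k_j/k\le c\,2^{2q_0(i-j)^+}$ on $\Delta_i$. Using $q=-1$ for $i\le j$ and $q=q_0+1$ for $i>j$, we obtain
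\[
\big\|(k_j/k)^{1/2}\hat\phi_j\big\|_{L^2(\Delta_i)}\le c\,2^{-|i-j|}y_j .
\]
By (\ref{e:k}) the variance is therefore at most $c\sum_i\big(\sum_j2^{-|i-j|}y_j\big)^2\le c\sum_jy_j^2$.
\end{proof}

\end{document}
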